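# Inner ideals of real simple Lie algebras by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper and Meulewaeter classified the inner ideals of real simple Lie algebras in terms of Satake diagrams. We give a short direct proof of their theorem. Let $e_1,\dots,e_n$ be a basis of a nonzero inner ideal $B$, orthonormal for the inner product defined by a Cartan involution $\theta$. We show that $B$ is the top eigenspace of $\operatorname{ad}h$, where $h=\sum_j[\theta e_j,e_j]$. The classification follows by moving $h$ into the closed Weyl chamber. The proof uses no earlier result on inner ideals, and it also yields the complex classification.

## 1. Introduction

All Lie algebras are finite-dimensional. An *inner ideal* of a Lie algebra $\mathfrak g$ is a subspace $B$ with $[B,[B,\mathfrak g]]\subseteq B$.

### 1.1. The theorem

Let $\mathfrak g$ be a real simple Lie algebra with Killing form $\kappa$. Fix a Cartan involution $\theta$, and let $\mathfrak p$ be its $(-1)$-eigenspace. Choose a maximal abelian subspace $\mathfrak a\subseteq\mathfrak p$ and a Cartan subalgebra $\mathfrak h\supseteq\mathfrak a$. Let $\Phi$ be the root system of $(\mathfrak g^{\mathbb C},\mathfrak h^{\mathbb C})$. For $\alpha\in\Phi$ and $\lambda\in\mathfrak a^*$, put
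$$
\bar\alpha=\alpha|_{\mathfrak a},\qquad 
\mathfrak g^{\lambda}=\{x\in\mathfrak g:[H,x]=\lambda(H)x\ \text{ for all }H\in\mathfrak a\}.
$$
The nonzero $\bar\alpha$ are the restricted roots, and $\mathfrak g$ is the direct sum of $\mathfrak g^0$ and the restricted root spaces.

As usual for Satake diagrams, choose simple roots $\alpha_1,\dots,\alpha_l$ of $\Phi$ that are nonnegative on a fixed Weyl chamber of $\mathfrak a$. Node $i$ is white if $\bar\alpha_i\ne0$, and two white nodes are joined by an arrow if their restrictions agree. Following [DM], a nonempty set $I\subseteq\{1,\dots,l\}$ is *adapted to the Satake diagram* if

1. $\bar\alpha_i\neq0$ for every $i\in I$;
2. $i\in I$ and $\bar\alpha_i=\bar\alpha_j$ imply $j\in I$.

Suppose, as in [DM], that $\mathfrak g^{\mathbb C}$ is simple, so that $\Phi$ has a highest root $\tilde\alpha=\sum_i m_i\alpha_i$. (The other real simple algebras are treated in Corollary 5.) Define
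$$
\Phi_I=\Big\{\sum_i p_i\alpha_i\in\Phi:\ p_i=m_i\text{ for all }i\in I\Big\},
\qquad
\mathcal B_I=\sum_{\alpha\in\Phi_I}\mathfrak g^{\bar\alpha}.
$$

**Theorem 1** (Draper–Meulewaeter [DM, Theorem 3.4]). *Let $B$ be an inner ideal of $\mathfrak g$ with $0\ne B\ne\mathfrak g$. Then there are an inner automorphism $\varphi$ of $\mathfrak g$ and a nonempty set $I$ adapted to the Satake diagram such that $\varphi(B)=\mathcal B_I$.*

In [DM] this is stated for (nonzero) abelian inner ideals. By a result of Benkart [Be, Lemma 1.13], every proper inner ideal of $\mathfrak g$ is abelian. Here that fact is a consequence of the proof.

### 1.2. Earlier proofs

The proof in [DM] has three stages.

- The Jacobson–Morozov theorem and a result of [FGGN] give a maximal family of compatible $\mathfrak{sl}_2$-triples. This family is used to make $B$ a sum of restricted root spaces.
- The complex classification of Draper, Fernández López, García and Gómez Lozano [DFGG] is adapted and applied to $B^{\mathbb C}$.
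- The resulting index set is modified to make it adapted. Chains of roots deal with the black nodes, and a diagram automorphism deals with the arrows.

The complex classification rests in turn on the theorem of Fernández López, García, Gómez Lozano and Neher [FGGN]. It says that an abelian inner ideal of finite length in a nondegenerate Lie algebra is the extreme component of a finite $\mathbb Z$-grading. One can also reach Theorem 1 by applying this grading theorem over $\mathbb R$ and then using Djoković's classification of real $\mathbb Z$-gradings [Dj]. On both routes the main difficulty lies in the grading theorem, whose proof uses Jordan pairs and grids.

A geometric approach goes back to Faulkner [Fa], who related inner ideals to Tits geometries in characteristic zero. Cohen [Co] extended this to a correspondence between inner ideals and shadows in spherical buildings, in characteristic different from 2 (with one exception in characteristic 3). His theorem covers many more fields than are considered here. Its proof uses extremal elements, characterizations of root shadow spaces, and Galois descent.

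### 1.3. What is new

Put
$$
x^*=-\theta x,\qquad \langle x,y\rangle=\kappa(x,y^*).
$$
By the definition of a Cartan involution, $\langle\ ,\ \rangle$ is a positive definite inner product. Since $\theta$ is an involutive automorphism and $\kappa$ is invariant,
$$
x^{**}=x,\qquad [x,y]^*=[y^*,x^*],\qquad \langle[x,y],z\rangle=\langle y,[x^*,z]\rangle. \tag{1}
$$
In particular, $\operatorname{ad}h$ is self-adjoint for every $h\in\mathfrak p=\{x:x^*=x\}$. Write $T(h)$ for the eigenspace of its largest eigenvalue.

**Theorem 2.** *Let $B$ be a nonzero inner ideal of any real simple Lie algebra $\mathfrak g$, and let $e_1,\dots,e_n$ be an orthonormal basis of $B$. Then*
$$
h=\sum_{j=1}^n[e_j,e_j^*]
$$
*lies in $\mathfrak p$, and $B=T(h)$.*

The contribution of this note is this explicit formula and its elementary proof, which I have not found in the literature. They replace the grading theorem, the complex classification and the $\mathfrak{sl}_2$-triples. The index set read off from $h$ is automatically adapted, so the third stage of [DM] also disappears.

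Besides linear algebra and the standard setup of §1.1, the proof of Theorem 1 uses three textbook facts.

- **(F1)** If a Lie algebra $\mathfrak g$ is the vector space direct sum of subalgebras $\mathfrak r$ and $\mathfrak s$, then the enveloping algebras satisfy $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak r)\,\mathcal U(\mathfrak s)$. This is the easy, spanning half of the Poincaré–Birkhoff–Witt theorem [Kn, Chapter III].
- **(F2)** Every element of $\mathfrak p$ is carried into the fixed closed Weyl chamber of $\mathfrak a$ by an inner automorphism [Kn, §VI.5].
- **(F3)** The highest root satisfies $m_i\ge1$ for all $i$, and every root $\sum_i p_i\alpha_i$ satisfies $p_i\le m_i$ for all $i$ [Hu, §10.4].

The ingredients of the proof have precedents. Up to normalization, $h$ is the value at $B$ of the moment map of the Grassmannian (compare [Ne]). When $B$ is a sum of root spaces, $h$ is dual to the sum of the corresponding roots. That weight was used by Kostant [Ko], and Panyushev [Pa, §2] showed that it determines the normalizer of an ad-nilpotent ideal of a given Borel subalgebra. Recognizing a parabolic subalgebra from its Killing orthogonal is an idea of Grothendieck, developed by Burstall; see [CN]. Step 4 below is the usual highest weight argument.

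## 2. Proof of Theorem 2

By (1) we have $h^*=h$, so $h\in\mathfrak p$. Let $\mathfrak g=\bigoplus_{c\in\mathbb R}\mathfrak g_c$ be the eigenspace decomposition of $\operatorname{ad}h$. Write $\mathfrak g_{>0}$, $\mathfrak g_{\ge0}$ and $\mathfrak g_{<c}$ for the corresponding sums of eigenspaces. We have $[\mathfrak g_c,\mathfrak g_d]\subseteq\mathfrak g_{c+d}$, and $\kappa(\mathfrak g_c,\mathfrak g_d)=0$ unless $c+d=0$.

Consider the normalizer of $B$ and its orthogonal with respect to the *Killing form*:
$$
N=\{x\in\mathfrak g:[x,B]\subseteq B\},\qquad N^\perp=\{u\in\mathfrak g:\kappa(u,N)=0\}.
$$
The space $N$ is a subalgebra, and the hypothesis that $B$ is an inner ideal says exactly that
$$
[B,\mathfrak g]\subseteq N. \tag{2}
$$
In particular $h\in N$. Hence $\operatorname{ad}h$ preserves $B$ and $N$, and by invariance of $\kappa$ it also preserves $N^\perp$.

**Step 1: $[N^\perp,B]=0$.** For $u\in N^\perp$, $b\in B$ and $x\in\mathfrak g$, (2) gives
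$$
\kappa([u,b],x)=\kappa(u,[b,x])=0.
$$
Since $\kappa$ is nondegenerate, $[u,b]=0$.

**Step 2: $\mathfrak g_{\ge0}\subseteq N$.** Let $u\in N^\perp$. Step 1 and the Jacobi identity give $[h,u]=\sum_j[e_j,[e_j^*,u]]$. Therefore, by (1),
$$
\langle[h,u],u\rangle=\sum_j\big\|[e_j^*,u]\big\|^2\ \ge\ 0.
$$
If this sum is zero, then $[u^*,e_j]=[e_j^*,u]^*=0$ for all $j$. In that case $u^*\in N$, and so $\|u\|^2=\kappa(u,u^*)=0$.

Thus $\operatorname{ad}h$ is positive definite on the invariant subspace $N^\perp$, which means that $N^\perp\subseteq\mathfrak g_{>0}$. Taking Killing orthogonals gives $N\supseteq\mathfrak g_{\ge0}$.

**Step 3: $\mathfrak g_{>0}\subseteq N^\perp$.** For $x\in N$,
$$
\kappa(x,h)=\sum_j\kappa([x,e_j],e_j^*)=\sum_j\langle[x,e_j],e_j\rangle=\operatorname{tr}\big(\operatorname{ad}x|_B\big).
$$
A commutator of endomorphisms of $B$ has trace zero. Hence $\kappa([h,x],y)=\kappa(h,[x,y])=0$ for all $x,y\in N$, that is, $[h,N]\subseteq N^\perp$. By Step 2,
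$$
\mathfrak g_{>0}=[h,\mathfrak g_{>0}]\subseteq[h,N]\subseteq N^\perp.
$$

**Step 4: $B=T(h)$.** Let $c$ be any eigenvalue of $\operatorname{ad}h$ on $B$, and put $W=B\cap\mathfrak g_c\neq0$. By Step 2, $[\mathfrak g_0,W]\subseteq W$. By Steps 1 and 3, $[\mathfrak g_{>0},W]=0$.

Since $\mathfrak g$ is simple, the ideal generated by $W$ is $\mathfrak g$. Applying (F1) in the adjoint representation, we obtain
$$
\mathfrak g=\mathcal U(\mathfrak g_{<0})\,\mathcal U(\mathfrak g_{\ge0})\,W=\mathcal U(\mathfrak g_{<0})\,W\subseteq W+\mathfrak g_{<c}.
$$
So $c$ is the largest eigenvalue of $\operatorname{ad}h$ on $\mathfrak g$, and $W=\mathfrak g_c=T(h)$. The nonzero invariant subspace $B$ is the sum of its intersections with the eigenspaces. Therefore $B=T(h)$. ∎

## 3. Proof of Theorem 1

**Lemma 3.** *Let $0\ne H\in\mathfrak a$ satisfy $\alpha_i(H)\ge0$ for all $i$. Then $I=\{i:\alpha_i(H)>0\}$ is adapted to the Satake diagram, and $T(H)=\mathcal B_I$.*

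*Proof.* The simple roots span the dual of $\mathfrak h^{\mathbb C}$, so $I$ is nonempty. Both conditions for being adapted follow from $\alpha_i(H)=\bar\alpha_i(H)$.

The operator $\operatorname{ad}H$ acts by $0$ on $\mathfrak g^0$ and by $\alpha(H)$ on $\mathfrak g^{\bar\alpha}$. By (F3), $\tilde\alpha(H)>0$, and every root $\alpha=\sum_i p_i\alpha_i$ satisfies
$$
\tilde\alpha(H)-\alpha(H)=\sum_{i\in I}(m_i-p_i)\,\alpha_i(H)\ \ge\ 0,
$$
with equality exactly when $\alpha\in\Phi_I$. So the largest eigenvalue is $\tilde\alpha(H)$, and its eigenspace is $\mathcal B_I$. ∎

*Proof of Theorem 1.* By Theorem 2, $B=T(h)$ with $h\in\mathfrak p$. We have $h\ne0$ because $B\ne\mathfrak g$. By (F2), there is an inner automorphism $\varphi$ such that $H=\varphi(h)$ lies in $\mathfrak a$ and $\alpha_i(H)\ge0$ for all $i$. Lemma 3 now gives
$$
\varphi(B)=T(H)=\mathcal B_I
$$
with $I$ adapted to the Satake diagram. ∎

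## 4. The converse and the complex case

This section is not needed for Theorem 1. It recovers the converse [DM, Proposition 3.2(c)], and two results that the earlier proof took as input.

**Corollary 4.** *Every proper inner ideal of a real simple Lie algebra is abelian. In the setting of Theorem 1, $\mathcal B_I$ is a nonzero abelian inner ideal for every adapted set $I$.*

*Proof.* Let $0\ne H\in\mathfrak p$, and write $\mathfrak g_d$ for the eigenspaces of $\operatorname{ad}H$. Since $\theta H=-H$, the involution $\theta$ exchanges $\mathfrak g_d$ and $\mathfrak g_{-d}$. So the largest eigenvalue $c$ is positive, and all eigenvalues lie in $[-c,c]$. Consequently
$$
[\mathfrak g_c,\mathfrak g_c]\subseteq\mathfrak g_{2c}=0,\qquad 
[\mathfrak g_c,[\mathfrak g_c,\mathfrak g]]\subseteq\sum_{d\ge -c}\mathfrak g_{2c+d}=\mathfrak g_c.
$$
Thus $T(H)$ is a nonzero abelian inner ideal. Together with Theorem 2, this proves the first assertion.

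For the second we use, as [DM] does, the standard fact that the distinct nonzero restrictions $\bar\alpha_i$ form a basis of $\mathfrak a^*$ [Sa]. If $I$ is adapted, there is therefore an $H\in\mathfrak a$ with $\alpha_i(H)=1$ for $i\in I$ and $\alpha_i(H)=0$ for $i\notin I$. By Lemma 3, $\mathcal B_I=T(H)$. ∎

A real simple Lie algebra whose complexification is not simple is a complex simple Lie algebra regarded as real. The next statement covers these algebras. It also contains the description of complex inner ideals up to conjugacy from [DFGG].

**Corollary 5.** *Let $L$ be a complex simple Lie algebra with root system $\Phi$, root spaces $L_\alpha$ and simple roots $\alpha_1,\dots,\alpha_l$. Define $\Phi_I$ as in §1.1. Let $B$ be a real subspace with $0\ne B\ne L$ and $[B,[B,L]]\subseteq B$. Then an inner automorphism of $L$ carries $B$ to $\bigoplus_{\alpha\in\Phi_I}L_\alpha$ for some nonempty $I\subseteq\{1,\dots,l\}$. In particular, $B$ is a complex subspace.*

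*Proof.* Regard $L$ as a real simple Lie algebra. Take for $\theta$ the conjugation with respect to the standard compact real form, and for $\mathfrak a$ the real span of the coroots. The restricted root spaces are then the spaces $L_\alpha$.

By Theorem 2 and (F2), an inner automorphism carries $B$ to $T(H)$, where $0\ne H\in\mathfrak a$ and $\alpha_i(H)\ge0$ for all $i$. The displayed inequality in the proof of Lemma 3, applied to the roots of $L$, gives $T(H)=\bigoplus_{\alpha\in\Phi_I}L_\alpha$ with $I=\{i:\alpha_i(H)>0\}$. Finally, inner automorphisms are products of maps $\exp(\operatorname{ad}x)$, so they are complex-linear. ∎
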